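\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Framings of $s$-functions and higher supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$s$-functions, framing, supercongruences, Frobenius}

\begin{document}

\begin{abstract}
Framing is a change of variable which preserves $2$-functions, but in general not $s$-functions for $s\ge3$. We prove that if $s-1$ framings of a power series are $s$-functions, then all its framings are, away from finitely many primes. We also show that this is the only constraint on the orders of the framings. This answers, for general power series, a question of Schwarz, Vologodsky and Walcher.
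\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_n)_{n\ge1}$ be a sequence in a number field $K$. For a prime $p$ unramified in $K$, put $R=\mathcal O_K\otimes\Z_p$ and let $\varphi$ be its Frobenius automorphism. We call $a$ an \emph{$s$-sequence at $p$} if
\[
a_n\in R,\qquad a_{pn}\equiv\varphi(a_n)\pmod{(pn)^sR}\qquad(n\ge1),
\]
and an \emph{$s$-sequence} if this holds at every unramified prime. In the latter case $\sum a_nz^n/n^s$ is an \emph{$s$-function} in the sense of Schwarz, Vologodsky and Walcher \cite{SVW1,SVW2}. For $K=\Q$ this means that it is an integral combination of the polylogarithms $\operatorname{Li}_s(z^d)$, $d\ge1$. Such sequences were studied earlier by Almkvist and Zudilin \cite{AZ}.

Put
\[
Y=\exp\Bigl(-\sum_{n\ge1}\frac{a_n}{n}z^n\Bigr),\qquad z_f=z(-Y)^f\quad(f\in\Z).
\]
The \emph{$f$-th framing} of $a$ is the sequence $a(f)$ defined by
\[
-\log Y=\sum_{n\ge1}\frac{a_n(f)}{n}z_f^n .
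\]
This operation comes from open string mirror symmetry \cite{AKV}. It preserves $2$-sequences \cite[Theorem 8]{SVW2}, and \cite{SVW1} explains this by the vanishing of the symbol $\{z,Y\}$ in a completed $K_2$.

For $s\ge3$, framing does not preserve $s$-sequences in general, but it does in special cases. If $Y=1-z$, then $a_n(f)=\pm\frac1{f+1}\binom{(f+1)n}{n}$ for $f\neq-1$, and every framing is a $3$-sequence at all $p\ge5$ by Jacobsthal's congruence \cite{Jac}. Other examples come from the extremal $A$-polynomials of Garoufalidis, Kucharski and Su{\l}kowski \cite{GKS}. M\"uller \cite{M1,M2} studies rational $2$-functions and relates their framings to congruences of Wolstenholme type. In \cite[Section 2.4]{SVW2} it is asked when $2$-functions come from $3$-functions, and which pairs of $s$- and $s'$-functions are related by framing.

In this paper we determine how the order of the congruences can depend on $f$. Our first result says that finitely many framings control all the others.

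\begin{thm}\label{thm:rigid}
Let $s\ge2$ and let $f_1,\dots,f_{s-1}$ be distinct integers.
\begin{enumerate}
\item Let $p>s$ be unramified in $K$, and suppose that the $f_i$ are pairwise incongruent modulo $p$. If $a(f_1),\dots,a(f_{s-1})$ are $s$-sequences at $p$, then so is $a(f)$ for every $f\in\Z$.
\item There is an integer $C\ge1$, depending only on $s$ and the $f_i$, with the following property. If $a(f_1),\dots,a(f_{s-1})$ are $s$-sequences, then so is $C\,a(f)$ for every $f\in\Z$.
\end{enumerate}
\end{thm}

For $s=2$, part (1) is the theorem of \cite{SVW2} at odd primes. For $s=3$ it explains the example $Y=1-z$, because there $a(0)$ and $a(-1)$ are the constant sequences $1$ and $-1$.

Our second result shows that $s-1$ cannot be lowered, and that the exceptional framings can be prescribed freely.

\begin{thm}\label{thm:exist}
Let $s\ge2$ and let $E$ be a set of at most $s-1$ integers. Choose an integer $s_f>s$ for each $f\in E$, and put $s_f=s$ for $f\notin E$. Then there is a convergent series $Y\in1+z\Z[[z]]$ such that, for every $f\in\Z$, the framing $a(f)$ is an $s_f$-sequence, and is not an $(s_f+1)$-sequence at any sufficiently large prime.
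\end{thm}

In particular, for every $s$ there is a series $Y\ne1$ all of whose framings are $s$-sequences. Moreover, for any $s,s'\ge2$ and $f\neq0$, some sequence of exact order $s$ has an $f$-th framing of exact order $s'$.

To state the resulting classification, define the \emph{order} $\sigma_Y(f)$ as the supremum of the $s$ such that $a(f)$ is an $s$-sequence at all but finitely many primes.

\begin{thm}\label{thm:class}
A function $\sigma\colon\Z\to\{2,3,\dots\}\cup\{\infty\}$ is of the form $\sigma_Y$ for some $K$ and $Y$ if and only if one of the following holds:
\begin{enumerate}
\item $\sigma$ is identically $\infty$;
\item $\sigma$ has a finite minimum $s$, and $\sigma(f)>s$ for at most $s-1$ integers $f$.
\end{enumerate}
Every such function is realized by a series $Y\in1+z\Z[[z]]$ with $Y\neq1$.
\end{thm}

The proofs treat all framings as one family with parameter $f$. As in the $p$-adic approach of \cite{SVW1,SVW2} to $s=2$, we compare the Frobenius lifts attached to $z$ and to $z_f$. By repeated integration we construct power series $h_1,h_2,\dots$ whose integrality is equivalent to the congruences (Proposition \ref{prop:crit}). The series $h_k$ is a polynomial in $f$ of degree at most $k-1$ whose top coefficient is automatically integral, so Theorem \ref{thm:rigid} follows by interpolation. The same series show that the congruences can be solved one coefficient of $Y$ at a time. For $s=3$ they also give an explicit test (Corollary \ref{cor:three}).

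The series in Theorem \ref{thm:exist} are built by the Chinese remainder theorem. We do not claim that they are algebraic, and we do not determine which order functions occur for algebraic $Y$.

\section{Framing and Frobenius}

Fix an unramified prime $p$ and put $F=R[1/p]$. We write $[z^n]g$ for the coefficient of $z^n$ in $g$, and $\delta=z\,d/dz$. For $f\in\Z$ put
\[
u=-\log Y,\qquad L=zY^f=ze^{-fu},\qquad b_n(f)=(-1)^{fn}a_n(f).
\]
Since $z_f=(-1)^fL$, we have $u=\sum b_n(f)L^n/n$.

The formal residue does not depend on the coordinate. Hence, for $h\in F[[z]]$ and $n\ge1$,
\begin{equation}\label{eq:parts}
\Res(L^{-n}dh)=n\,[L^n]h=n\Res\Bigl(L^{-n}h\,\frac{dL}L\Bigr),
\end{equation}
where $[L^n]h$ is the coefficient of $L^n$ in the expansion of $h$ in powers of $L$.

\begin{lem}\label{lem:poly}
We have
\[
b_n(f)=\Res(L^{-n}du)=\sum_{j=0}^{n-1}\frac{n^{j+1}}{(j+1)!}\bigl([z^n]u^{j+1}\bigr)f^j .
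\]
\end{lem}

\begin{proof}
The first equality is \eqref{eq:parts}. For the second, write $L^{-n}=z^{-n}e^{nfu}$, expand the exponential, and use $u^jdu=d(u^{j+1})/(j+1)$.
\end{proof}

By Dwork's lemma \cite[Proposition 7]{SVW2}, $a$ is a $1$-sequence at $p$ if and only if $Y\in1+zR[[z]]$. This condition implies $R[[z_f]]=R[[z]]$. Since $z=z_f(-Y)^{-f}$, so does the condition $Y\in1+z_fR[[z_f]]$. Therefore, if one framing is a $1$-sequence at $p$, then all are. \emph{We assume this from now on.}

Extend $\varphi$ to $F((z))$ by $\varphi(z)=z^p$, and put
\[
\ell=u-\frac1p\varphi(u).
\]
Since $a$ is a $1$-sequence at $p$, both $\ell$ and $\delta u$ lie in $zR[[z]]$. Also $R[[L]]=R[[z]]$.

\begin{dfn}
For a positive multiple $N=pn$ of $p$, put
\[
D_N(f)=b_N(f)-\varphi(b_n(f)).
\]
\end{dfn}

Unless $p=2$ and $n$ is odd, $D_N(f)=\pm\bigl(a_N(f)-\varphi(a_n(f))\bigr)$. So for odd $p$, the framing $a(f)$ is an $s$-sequence at $p$ if and only if $D_N(f)\in N^sR$ for all such $N$.

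\begin{ppn}\label{prop:D}
We have
\[
D_N(f)=\Res L^{-N}\Bigl(d\ell-\sum_{j\ge1}N^j\frac{(-f\ell)^j}{j!}(du-d\ell)\Bigr).
\]
\end{ppn}

\begin{proof}
From $\varphi(u)=p(u-\ell)$ we get
\[
\varphi(L)=L^pe^{pf\ell},\qquad \varphi(du)=p(du-d\ell).
\]
For a $1$-form $\omega$ we have $\Res\varphi(\omega)=p\,\varphi(\Res\omega)$. Taking $\omega=L^{-n}du$ gives
\[
\varphi(b_n(f))=\Res\bigl(L^{-N}e^{-Nf\ell}(du-d\ell)\bigr).
\]
Subtract this from $b_N(f)=\Res(L^{-N}du)$. Only finitely many $j$ contribute, because $\ell(0)=0$.
\end{proof}

\section{Construction of the potentials}

\subsection{The series $h_k$}

\begin{dfn}
We define $h_k=h_k(f)\in zF[[z]]$ by $h_1=\ell$ and
\begin{equation}\label{eq:rec}
dh_{k+1}=h_k\frac{dL}{L}-\frac{(-f\ell)^k}{k!}(du-d\ell)\qquad(k\ge1).
\end{equation}
\end{dfn}

The right-hand side lies in $F[[z]]\,dz$, so it has a unique primitive vanishing at $z=0$.

\begin{lem}\label{lem:hkj}
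There are series $h_{k,j}\in zF[[z]]$, independent of $f$, such that
\[
h_k(f)=\sum_{j=0}^{k-1}h_{k,j}f^j .
\]
With $h_{k,-1}=0$, they satisfy
\begin{align}
h_{k,k-1}&=(-1)^{k-1}\ell^k/k!,\label{eq:top}\\
\delta h_{k+1,j}&=h_{k,j}-h_{k,j-1}\,\delta u\qquad(0\le j\le k-1).\label{eq:recj}
\end{align}
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Substitute $dL/L=dz/z-f\,du$ in \eqref{eq:rec}. The result has degree at most $k$ in $f$, and the coefficients of $f^j$ for $j\le k-1$ give \eqref{eq:recj}. The coefficient of $f^k$ is
\[
(-1)^k\frac{\ell^k}{k!}\,du-(-1)^k\frac{\ell^k}{k!}(du-d\ell)=(-1)^k\,d\Bigl(\frac{\ell^{k+1}}{(k+1)!}\Bigr),
\]
which gives \eqref{eq:top} for $k+1$.
\end{proof}

\subsection{An integrality criterion}

\begin{lem}\label{lem:cong}
Let $N$ be a positive multiple of $p$, and let $f\in\Z$ and $k\ge1$. Then
\[
\frac{D_N(f)}{N^k}-[L^N]h_k(f)\in
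\begin{cases}
R&\text{if }k<p,\\
p^{1-k}R&\text{in general.}
\end{cases}
\]
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{eq:expand}
D_N(f)=N^{k-1}\Res(L^{-N}dh_k)-\sum_{j\ge k}\frac{N^j}{j!}\Res\bigl(L^{-N}(-f\ell)^j(du-d\ell)\bigr).
\end{equation}
For $k=1$ this is Proposition \ref{prop:D}. By \eqref{eq:parts}, the first term equals $N^k\Res(L^{-N}h_k\,dL/L)$. Combining it with the term $j=k$ and using \eqref{eq:rec}, we obtain \eqref{eq:expand} for $k+1$.

The first term of \eqref{eq:expand} is also $N^k[L^N]h_k$, and the residues in the sum lie in $R$. It remains to estimate $N^{j-k}/j!$ for $j\ge k$. We have $v_p(N)\ge1$ and $v_p(j!)\le(j-1)/(p-1)$, so its valuation is always at least $1-k$.

Suppose that $k<p$. If $j<p$, then $j!$ is a unit. If $j\ge p$, then
\[
v_p(j!)\le\frac{j-1}{p-1}\le j-p+1\le j-k .
\]
In both cases $N^{j-k}/j!\in\Z_p$.
\end{proof}

For $B\in\Z_{\ge0}\cup\{\infty\}$, we call $h\in F[[z]]$ \emph{integral up to $B$} if $[z^m]h\in R$ for all $m\le B$. Since $R[[L]]=R[[z]]$, this is equivalent to $[L^m]h\in R$ for all $m\le B$.

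\begin{ppn}\label{prop:crit}
Let $1\le s<p$ and $f\in\Z$. The following are equivalent.
\begin{enumerate}
\item $D_N(f)\in N^sR$ for all positive multiples $N\le B$ of $p$.
\item The series $h_1(f),\dots,h_s(f)$ are integral up to $B$.
\end{enumerate}
\end{ppn}

\begin{proof}
Lemma \ref{lem:cong} with $k=s$ shows that (2) implies (1).

Assume (1). We prove by induction on $k\le s$ that $h_k$ is integral up to $B$. This holds for $h_1=\ell$. Let $k\ge2$ and $m\le B$. By \eqref{eq:rec} and the induction hypothesis, $\delta h_k$ is integral up to $B$. Hence
\[
m\,[L^m]h_k=\Res(L^{-m}dh_k)\in R .
\]
If $p\nmid m$, it follows that $[L^m]h_k\in R$. If $p\mid m$, the same conclusion follows from (1) and Lemma \ref{lem:cong}.
\end{proof}

\section{Framings of high order}

\subsection{Interpolation in the framing parameter}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
(1) The hypothesis implies that $a(f_1)$ is a $1$-sequence at $p$, so Sections 2 and 3 apply. By Proposition \ref{prop:crit} with $B=\infty$, we have $h_k(f_i)\in R[[z]]$ for all $k\le s$ and all $i$.

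By \eqref{eq:top} and $k<p$, we have $h_{k,k-1}\in R[[z]]$. Therefore the polynomial
\[
h_k(f)-h_{k,k-1}f^{k-1},
\]
of degree at most $s-2$ in $f$, takes integral values at $f_1,\dots,f_{s-1}$. The Vandermonde determinant of these points is a $p$-adic unit, so all the $h_{k,j}$ lie in $R[[z]]$. Thus $h_k(f)\in R[[z]]$ for every $f\in\Z$ and $k\le s$, and Proposition \ref{prop:crit} gives the assertion.

(2) By (1), it suffices to treat the finitely many primes $p$ with $p\le s$ or $p\mid\prod_{i<j}(f_i-f_j)$. Fix such a prime, unramified in $K$. Call a family of elements of $F$ \emph{bounded} if it lies in $p^{-c}R$ for some $c$ depending only on $s$ and the $f_i$. Use the same word for a power series whose coefficients are bounded.

The numbers $D_N(f_i)/N^s$ are bounded. Indeed, they lie in $R$ unless $p=2$ and $v_2(N)=1$, in which case they lie in $2^{-s}R$.

We show by induction on $k\le s$ that $h_k(f_i)$ is bounded. The coefficients $[L^m]h_k(f_i)$ with $p\mid m$ are bounded by Lemma \ref{lem:cong}. Those with $p\nmid m$ are bounded because $\delta h_k(f_i)$ is bounded, by \eqref{eq:rec} and the induction hypothesis.

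The series $h_{s,s-1}$ is bounded by \eqref{eq:top}, so interpolation shows that all the $h_{s,j}$ are bounded. By Lemma \ref{lem:cong}, $D_N(f)/N^s$ is then bounded, uniformly in $N$ and $f$. The same holds for $\bigl(a_N(f)-\varphi(a_{N/p}(f))\bigr)/N^s$, where the case $p=2$, $v_2(N)=1$ is again trivial. We take $C$ to be a product of suitable powers of these primes.
\end{proof}

\begin{rmk}
The condition $p>s$ in (1) cannot be dropped. For $Y=1-z$ the framings $a(0)$ and $a(-1)$ are constant, but $b_3(1)-b_1(1)=9$. So $a(1)$ is not a $3$-sequence at $3$.
\end{rmk}

\subsection{The case $s=3$}

Write $\delta^{-1}$ for the inverse of $\delta$ on $zF[[z]]$.

\begin{cor}\label{cor:three}
Let $p>3$ and let $a$ be a $3$-sequence at $p$. The following are equivalent.
\begin{enumerate}
\item $a(f)$ is a $3$-sequence at $p$ for some $f\not\equiv0\pmod p$.
\item $a(f)$ is a $3$-sequence at $p$ for all $f\in\Z$.
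\item $[z^N]\bigl(\ell^2+2\,\delta u\cdot\delta^{-1}\ell\bigr)\in NR$ for all $N\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:crit} for $f=0$ and by \eqref{eq:top}, every $h_{k,j}$ with $k\le3$ is integral, except possibly $h_{3,1}$. Hence (1) and (2) are both equivalent to $h_{3,1}\in R[[z]]$. By Lemma \ref{lem:hkj}, we have $h_{2,0}=\delta^{-1}\ell$ and $h_{2,1}=-\ell^2/2$, so
\[
\delta h_{3,1}=-\tfrac12\bigl(\ell^2+2\,\delta u\cdot\delta^{-1}\ell\bigr).
\]
This gives the equivalence with (3).
\end{proof}

\begin{rmk}
Let $Y=1+z+z^2$. Then $a_n=2$ if $3\mid n$, and $a_n=-1$ otherwise. For $p=N=5$, the coefficient in (3) is congruent to
\[
\sum_{n=1}^4\frac{a_na_{5-n}}{n^2}\equiv1\pmod5 .
\]
So $a(f)$ is not a $3$-sequence at $5$ when $5\nmid f$. For $f=-1$, the numbers $-b_n(f)$ are the central trinomial coefficients $T_n$, and indeed $T_5-T_1=50$. See Pan and Sun \cite{PS} for supercongruences for $T_n$.
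\end{rmk}

\section{Series with prescribed order}

In this section $K=\Q$ and $Y=1+\sum_{n\ge1}y_nz^n$.

\subsection{The local equations}

Fix a prime $p$, an integer $t$ with $2\le t<p$, and integers $f_1,\dots,f_t$ pairwise incongruent modulo $p$. By Lemma \ref{lem:poly}, $D_N(f)$ is a polynomial in $f$. Let
\[
\rho_N(f)=\sum_{j=0}^{t-1}\rho_{N,j}f^j
\]
be its remainder modulo $\prod_i(f-f_i)$. Thus $\rho_N(f_i)=D_N(f_i)$.

\begin{lem}\label{lem:tri}
Let $N$ be a positive multiple of $p$, and let $0\le j<t$. Then
\[
\rho_{N,j}=(-1)^{j+1}\frac{N^{j+1}y_1^j}{j!}\,y_{N-j}+P_{N,j}(y_1,\dots,y_{N-j-1})
\]
for a polynomial $P_{N,j}$ with rational coefficients.
\end{lem}

\begin{proof}
The coefficient $[z^n]u$ is $-y_n$ plus a polynomial in $y_1,\dots,y_{n-1}$. Hence $[z^N]u^{i+1}$ depends only on $y_1,\dots,y_{N-i}$. Since $N-j\ge2$, the only term of $[z^N]u^{j+1}$ involving $y_{N-j}$ is
\[
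(j+1)(-y_1)^j(-y_{N-j}).
\]

Now $\rho_{N,j}$ is the coefficient of $f^j$ in $D_N$, plus a linear combination of the coefficients of $f^i$ with $i\ge t$. By Lemma \ref{lem:poly}, the latter coefficients of $b_N$ involve only $y_1,\dots,y_{N-t}$. The same is true of all of $b_{N/p}$, because $N-N/p\ge p-1\ge t$. The formula follows.
\end{proof}

The next lemma says that these linear equations can be solved $p$-integrally.

\begin{lem}\label{lem:div}
Let $Y\in1+z\Z[[z]]$ and let $N$ be a positive multiple of $p$. Suppose that $D_{N'}(f_i)\in (N')^t\Z_p$ for all $i$ and all positive multiples $N'<N$ of $p$. Then
\[
\rho_{N,j}\in N^{j+1}\Z_p\qquad(0\le j<t).
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:crit}, the series $h_k(f_i)$ with $k\le t$ are integral up to $N-1$. By interpolation, so are the $h_{k,j}$. We claim that
\begin{equation}\label{eq:den}
N^{k-1-j}\,[z^N]h_{k,j}\in\Z_p\qquad(0\le j<k\le t).
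\end{equation}
For $k=j+1$ this follows from \eqref{eq:top}. By \eqref{eq:recj},
\[
N\,[z^N]h_{k+1,j}=[z^N]h_{k,j}-[z^N](h_{k,j-1}\,\delta u).
\]
The last term is integral, since $\delta u\in z\Z_p[[z]]$. So \eqref{eq:den} follows by induction on $k$.

Since $h_t(f_i)$ is integral up to $N-1$, its coefficients $[L^N]$ and $[z^N]$ are congruent modulo $\Z_p$. Lemma \ref{lem:cong} now gives
\[
\rho_N(f_i)=D_N(f_i)\equiv\sum_{j=0}^{t-1}N^t\bigl([z^N]h_{t,j}\bigr)f_i^j\pmod{N^t\Z_p}.
\]
By interpolation, $\rho_{N,j}\equiv N^t[z^N]h_{t,j}$ modulo $N^t\Z_p$. The lemma follows from \eqref{eq:den} with $k=t$.
\end{proof}

\subsection{Simultaneous solution at all primes}

\begin{ppn}\label{prop:global}
Let $M\ge1$ be an integer. For each prime $p\nmid M$, suppose given the following data, all depending on $p$:
\begin{itemize}
\item integers $t$ and $r$ with $2\le t\le p/2$ and $r\ge t$;
\item integers $f_1,\dots,f_t$, pairwise incongruent modulo $p$;
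\item integers $g_{N,1},\dots,g_{N,t}\in N^t\Z$ for each positive multiple $N$ of $p$.
\end{itemize}
Then there is $Y\in1+z\Z[[z]]$ with $y_1=M$ and $M^n\mid y_n$ for all $n$, such that
\begin{equation}\label{eq:target}
D_N(f_i)\equiv g_{N,i}\pmod{N^r\Z_p}
\end{equation}
for all $p\nmid M$, all $N$ and all $i$. If $t$ and $r$ are bounded independently of $p$, then $Y$ can be chosen convergent.
\end{ppn}

\begin{proof}
Let $\sum_{j<t}G_{N,j}f^j$ be the polynomial taking the value $g_{N,i}$ at $f_i$. Then $G_{N,j}\in N^t\Z_p$, and \eqref{eq:target} is equivalent to
\begin{equation}\label{eq:single}
\rho_{N,j}\equiv G_{N,j}\pmod{N^r\Z_p}\qquad(0\le j<t).
\end{equation}
By Lemma \ref{lem:tri}, the congruence indexed by $(p,N,j)$ involves only $y_1,\dots,y_{N-j}$, and $N-j\ge2$.

Put $y_1=M$. We choose $y_2,y_3,\dots$ in turn, and at step $n$ we solve all the congruences with $N-j=n$. For a given $p$ there is at most one of these, because $t<p$. Only finitely many primes occur, because $p\le N<n+p/2$ implies $p<2n$.

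Consider one such triple $(p,N,j)$. A multiple $N'<N$ of $p$ satisfies $N'\le N-p<n$, so \eqref{eq:target} already holds for $N'$. Apply Lemma \ref{lem:div} to the polynomial $1+\sum_{m<n}y_mz^m$. This gives
\[
P_{N,j}(y_1,\dots,y_{n-1})\in N^{j+1}\Z_p .
\]
Also $G_{N,j}\in N^{j+1}\Z_p$, and $M^j/j!$ is a $p$-adic unit. Hence, by Lemma \ref{lem:tri}, the congruence \eqref{eq:single} says that $y_n$ lies in one residue class of $\Z_p$ modulo $N^{r-j-1}\Z_p$.

These conditions concern distinct primes, none of which divides $M$. By the Chinese remainder theorem they have a common solution $y_n\in M^n\Z$.

If $t,r\le c$ for all $p$, we can take $0\le y_n<M^n(n+c)^{c^2}$. Then $Y$ converges for $|z|<1/M$.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Choose integers $f_1<\dots<f_s$ that include all the elements of $E$, and put
\[
S=\max_f s_f,\qquad M=\Bigl((2s)!\prod_{i<j}(f_j-f_i)\Bigr)^S,\qquad \Pi(f)=\prod_{e\in E}(f-e).
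\]
A prime $p\nmid M$ satisfies $p>2s$, and the $f_i$ are pairwise incongruent modulo $p$. Apply Proposition \ref{prop:global} with $t=s$, $r=S+1$ and
\[
g_{N,i}=\begin{cases}N^{s_{f_i}}&\text{if }f_i\in E,\\ N^s\,\Pi(f_i)&\text{if }f_i\notin E.\end{cases}
\]
We obtain a convergent series $Y$.

First we show that $a(f)$ is an $s_f$-sequence at every prime $p$. Let $p\mid M$. Since $Y$ is an integral series in $Mz$, we have $M^n\mid a_n(f)$. Hence $a_{pn}(f)-a_n(f)$ is divisible by $p^{Sn}$, which suffices because $n\ge v_p(pn)$. Now let $p\nmid M$. By \eqref{eq:target}, each $a(f_i)$ is an $s_{f_i}$-sequence at $p$. By Theorem \ref{thm:rigid} (1), every $a(f)$ is then an $s$-sequence at $p$.

Next we show that these orders are exact. Let $p\nmid M$. If $f\in E$, then $D_p(f)\equiv p^{s_f}\pmod{p^{S+1}}$, so $a(f)$ is not an $(s_f+1)$-sequence at $p$.

For the remaining $f$, we determine $D_p$ modulo $p^{s+1}$. For $s\le j\le p-1$, the coefficient of $f^j$ in $D_p(f)$ is
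\[
\frac{p^{j+1}}{(j+1)!}\,[z^p]u^{j+1}.
\]
The last factor involves only the coefficients $[z^n]u=a_n/n$ with $n<p$, so it is $p$-integral. The first factor has valuation $j+1$ if $j<p-1$, and $p-1$ if $j=p-1$. In both cases this is at least $s+1$. Therefore $D_p\equiv\rho_p$ modulo $p^{s+1}\Z_p[f]$.

The polynomials $\rho_p$ and $p^s\Pi$ have degree at most $s-1$, and by \eqref{eq:target} they agree modulo $p^{s+1}$ at $f_1,\dots,f_s$. Hence
\[
D_p(f)\equiv p^s\,\Pi(f)\pmod{p^{s+1}}\qquad(f\in\Z).
\]
If $f\notin E$, then $\Pi(f)\ne0$, and $a(f)$ is not an $(s+1)$-sequence at any prime $p\nmid M\,\Pi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose that $\sigma_Y$ has finite minimum $s\geq 2$. If $s$ distinct framings had order at least $s+1$, then all framings would, by Theorem \ref{thm:rigid} (1) applied to $s+1$. This contradiction proves that the condition is necessary.

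Conversely, let $\sigma$ be as in (2). If all its values are finite, it is realized by Theorem \ref{thm:exist}. In general we use the same construction with the following changes: $S$ is the largest finite value of $\sigma$, we take $r=\max(S+1,p)$, and we put $g_{N,i}=0$ whenever $\sigma(f_i)=\infty$. For such $i$, the framing $a(f_i)$ is a $p$-sequence at every $p\nmid M$, so it has infinite order. The orders of the other framings are determined exactly as before.

Finally, let $\sigma$ be identically $\infty$. Apply Proposition \ref{prop:global} with
\[
M=6,\qquad t=r=\lfloor p/2\rfloor,\qquad f_i=i,\qquad g_{N,i}=0 .
\]
By Theorem \ref{thm:rigid} (1), every framing is a $\lfloor p/2\rfloor$-sequence at every $p\ge5$. Hence $\sigma_Y$ is identically $\infty$.

In all cases $y_1=M\ne0$, so $Y\ne1$.
\end{proof}

\end{document}
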